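\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def \bN {\mathbb N}
\def \bR {\mathbb R}
\def \bZ {\mathbb Z}
\def \cB {\mathcal B}
\def \cR {\mathcal R}
\def \cS {\mathcal S}
\def \fg {\mathfrak g}
\def \Gh {\widehat G}
\DeclareMathOperator{\Op}{Op}
\newcommand{\lc}{\sideset{}{'}\sum}

\begin{document}

\title[The composition theorem on graded Lie groups]
{A short proof of the composition theorem\\ on graded nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35S05; Secondary 43A80}
\keywords{Pseudo-differential operators, graded Lie groups, Fourier algebra}

\begin{abstract}
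We give a short proof that the pseudo-differential operators of Fischer and
Ruzhansky on a graded Lie group are stable under composition and adjoint,
with the usual expansions. One argument covers all the types
$0\leq\delta\leq\rho\leq1$, $\delta<1$, and it uses no pointwise estimate of
singular kernels. It rests on the fact that coefficients of the regular
representation multiply convolution kernels boundedly.
\end{abstract}

\maketitle

\section{Introduction}

A class of operators is useful as a calculus only once it is known to be
closed under products. On homogeneous groups, Christ, Geller, G{\l}owacki and
Polin \cite{CGGP} obtained such a class by imposing conditions on kernels.
Another approach, proposed by Taylor \cite{Taylor} and developed on compact
groups by Ruzhansky and Turunen \cite{RT}, uses operator-valued symbols on the
unitary dual. Fischer and Ruzhansky \cite{FR12} followed it to define classes
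$\Psi^m_{\rho,\delta}$ on every graded Lie group. Their main theorem states that
$$
\Psi^{m_1}_{\rho,\delta}\,\Psi^{m_2}_{\rho,\delta}\subset\Psi^{m_1+m_2}_{\rho,\delta}
\qquad\text{if } 0\leq\delta\leq\rho\leq1,\ \rho\neq0,\ \delta\neq1 .
$$

The argument in \cite{FR12} integrates a Taylor remainder against the kernel of
one factor. It therefore needs pointwise estimates on the singularity of that
kernel, and the exponents in these estimates blow up as $\rho\to0$. The complete
proof is in the monograph \cite[Chapter 5]{FR16}. There one first shows that
multipliers in a Rockland operator belong to the calculus, then derives the
kernel estimates, and then estimates the remainders for products and for
adjoints. The later extensions to $\tau$-quantizations \cite{FRR} and to
filtered manifolds \cite{FFF} also rest on an analysis of the kernels.

In this paper we avoid that analysis. For $0\leq\delta\leq\rho\leq1$ with
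$\delta<1$, the case $\rho=0$ included, we prove the following.
\begin{description}
\item[(R1)] Composition is a continuous map
$\Psi^{m_1}_{\rho,\delta}\times\Psi^{m_2}_{\rho,\delta}\to\Psi^{m_1+m_2}_{\rho,\delta}$.
\item[(R2)] The formal adjoint is a continuous map of $\Psi^m_{\rho,\delta}$ into itself.
\item[(R3)] The symbols of products and adjoints have the expansions stated in
\cite{FR12}, with remainders depending continuously on the data.
\end{description}
Results (R1) and (R2) form Theorem \ref{thm_main}, and (R3) is Corollary
\ref{cor_main}. Besides the definition of the calculus and elementary facts on
graded groups, we quote only the three standard properties of Rockland operators
listed in Proposition \ref{prop_quoted}.

The idea is as follows. Adjoints and products have integral kernels of the form
$k_{x,y}(y^{-1}x)$, so the task is to bound convolution by the diagonal
restriction $z\mapsto k_{x,xz^{-1}}(z)$. We write the dependence on $y$ as a
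superposition of translates of a Bessel kernel. Each translate is a coefficient
of the regular representation, and multiplication by such a function is bounded
on convolution kernels. This is an estimate of type $(0,0)$. It applies to the
piece of frequency $2^j$ of any amplitude after a dilation by $2^{j\delta}$, and
the pieces are almost orthogonal. Taylor's formula is needed only for (R3), and
its remainder is controlled by the same estimate.

Several ingredients are borrowed. The passage through amplitudes, and the
parameter in the remainder, are classical on $\bR^n$ \cite{Kumanogo}; amplitudes
are used for filtered manifolds in \cite{FFF}. The rescaling of dyadic pieces to
type $(0,0)$ is also classical \cite[Chapter VII]{Stein}, and dyadic
decompositions in a Rockland operator appear in \cite{FR16}. On $L^2$, Lemma
\ref{lem_mult} is Eymard's result \cite{Eymard} that the Fourier algebra acts on
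the group von Neumann algebra. We prove it with the averaging identity of Herz
\cite{Herz}, adding a form of Peetre's inequality for the Sobolev weights. A
related use of tensor products of representations on compact groups is in
\cite{Fischer}. Our contribution is the diagonal estimate of Proposition
\ref{prop_diag} and its use in place of the kernel estimates.

Section \ref{sec_prelim} fixes the setting. Section \ref{sec_classes} describes
the symbol classes in terms of convolution operators. Section \ref{sec_proof}
contains the estimates and the proofs of (R1)--(R3).

\medskip

{\it Convention:} We fix $0\leq\delta\leq\rho\leq1$ with $\delta<1$, and we omit
these indices from the notation. The value of $C$ may change between
occurrences. The sign $\sum'$ stands for a finite linear combination with
constant coefficients.

\section{Preliminaries}
\label{sec_prelim}

This section collects the notation and the background that we use.

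\subsection{The group $G$}

We refer to \cite[Chapter 1]{FS} for this material. The group $G$ is connected
and simply connected, and its Lie algebra $\fg$ is graded by the positive
integers. We fix a basis $X_1,\ldots,X_n$ of homogeneous elements, with weights
$\upsilon_1\leq\ldots\leq\upsilon_n$, and regard them as left-invariant vector
fields. Exponential coordinates identify $G$ with $\bR^n$. Then Lebesgue measure
is bi-invariant, $x^{-1}=-x$, and the dilations
$r\cdot x=(r^{\upsilon_\ell}x_\ell)_\ell$, $r>0$, are automorphisms. We write
$|x|$ for the Euclidean norm, and
$$
Q=\sum_\ell\upsilon_\ell,\qquad
X^\alpha=X_1^{\alpha_1}\cdots X_n^{\alpha_n},\qquad
[\alpha]=\sum_\ell\upsilon_\ell\alpha_\ell .
$$
A product $X^\beta X^\gamma$ is a combination of the $X^\alpha$ with
$[\alpha]=[\beta]+[\gamma]$. The product rule can be written in two ways, with
sums over $[\beta]+[\gamma]=[\alpha]$:
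\begin{equation}
\label{eq_leibniz}
X^\alpha(gh)=\lc X^\beta g\;X^\gamma h,
\qquad
g\,X^\alpha h=\lc X^\gamma\big((X^\beta g)\,h\big).
\end{equation}

A \emph{polynomial of degree $d$} will always be homogeneous of degree $d$ for
the dilations. The group law and the adjoint action are polynomial and
compatible with the dilations. Hence, for such a polynomial $q$ and any smooth $F$,
\begin{align}
\label{eq_coproduct}
q(yz)&=\lc q'(y)\,q''(z),
&&\deg q'+\deg q''=\deg q,\\
\label{eq_Ad}
X_\ell\{F(\cdot\,z^{-1})\}
&=\sum_{\upsilon_{\ell'}\geq\upsilon_\ell}p_{\ell\ell'}(z)\,(X_{\ell'}F)(\cdot\,z^{-1}),
&&\deg p_{\ell\ell'}=\upsilon_{\ell'}-\upsilon_\ell ,
\end{align}
where the polynomials $p_{\ell\ell'}$ are the matrix entries of $\mathrm{Ad}(z)$.

\subsubsection{Taylor's formula}

Let $q_\alpha$ be the polynomial of degree $[\alpha]$ such that
$X^\beta q_\alpha(0)$ is $1$ for $\beta=\alpha$ and $0$ otherwise. Put
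$\tilde q_\alpha(z)=q_\alpha(z^{-1})$. The $\tilde q_\alpha$ with $[\alpha]=d$
form a basis of the polynomials of degree $d$.

\begin{lemma}
\label{lem_taylor}
For each $M\in\bN_0$ there are finitely many polynomials $p_\beta$, of degrees
$[\beta]>M$, such that for all $F\in C^\infty(G)$ and $x,w\in G$,
\begin{align*}
F(xw)={}&\sum_{[\alpha]\leq M}q_\alpha(w)X^\alpha F(x)\\
&+\sum_{[\beta]>M}p_\beta(w)\int_0^1(1-t)^Mt^{[\beta]-M-1}(X^\beta F)(x(t\cdot w))\,dt .
\end{align*}
\end{lemma}

\begin{proof}
By left invariance we may take $x=0$. The generator of the dilations is
$\sum_\ell e_\ell X_\ell$, with $e_\ell$ a polynomial of degree $\upsilon_\ell$.
Thus $\partial_tF(t\cdot w)=\sum_\ell t^{\upsilon_\ell-1}e_\ell(w)(X_\ell F)(t\cdot w)$.
By induction, we obtain finite sums
$$
\partial_t^dF(t\cdot w)=\sum_{[\beta]\geq d}t^{[\beta]-d}p_{d,\beta}(w)(X^\beta F)(t\cdot w),
\qquad \deg p_{d,\beta}=[\beta].
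$$
Taking $t=0$ and $F=q_\alpha$ shows that $p_{d,\alpha}=d!\,q_\alpha$ when
$[\alpha]=d$. Now apply Taylor's formula in the variable $t\in[0,1]$.
\end{proof}

For a polynomial $F$, we can expand $F(xvw)$ either at once or first in $w$ and
then in $v$. Comparing the terms of degree $d$ in $(v,w)$ gives
\begin{equation}
\label{eq_twice}
\sum_{[\alpha]=d}q_\alpha(vw)X^\alpha
=\sum_{[\beta]+[\gamma]=d}q_\beta(v)\,q_\gamma(w)\,X^\beta X^\gamma .
\end{equation}

\subsection{A positive Rockland operator and its Sobolev spaces}

We fix a positive Rockland operator $\cR$ of degree $\nu\in\bN$. This is a
non-negative left-invariant differential operator, homogeneous of degree $\nu$,
which is injective on the smooth vectors of every non-trivial irreducible
unitary representation. It is essentially self-adjoint on $L^2(G)$. We set
$$
\Lambda=(I+\cR)^{1/\nu},\qquad \|f\|_a=\|\Lambda^af\|_{L^2(G)}\quad(a\in\bR).
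$$
The Sobolev space $L^2_a\subset\cS'(G)$ is the completion of $\cS(G)$ for this
norm, and it is dual to $L^2_{-a}$. For $a\in\nu\bN_0$, the operator $\Lambda^a$
is a combination of the $X^\alpha$ with $[\alpha]\leq a$.

For $\kappa\in\cS'(G)$ and $f\in\cS(G)$ we write
$$
T_\kappa f(x)=f*\kappa(x)=\int_G f(xz^{-1})\kappa(z)\,dz,
$$
and we call $\kappa$ the kernel of $T_\kappa$. We have
$X^\alpha T_\kappa=T_{X^\alpha\kappa}$ and $T_\kappa^*=T_{\kappa^*}$, where
$\kappa^*(z)=\overline{\kappa(z^{-1})}$.

We quote the following facts. The first two are part of the basic theory of
these spaces, see \cite[Section 4.4]{FR16} or \cite{FR17}; the first goes back to
the estimates of Helffer and Nourrigat \cite{HN}. The third is Hulanicki's
theorem \cite{Hulanicki}.

\begin{proposition}
\label{prop_quoted}
\begin{enumerate}
\item For every $\alpha$, we have $\|X^\alpha f\|_0\leq C\|f\|_{[\alpha]}$. By
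duality, also $\|X^\alpha f\|_{-[\alpha]}\leq C\|f\|_0$.
\item If $a>Q/2$, then $L^2_a$ embeds continuously in the bounded continuous functions.
\item If $\psi\in C_c^\infty(\bR)$, then the kernel of $\psi(\cR)$ is in $\cS(G)$.
\end{enumerate}
\end{proposition}

By (1) and (2), the semi-norms $f\mapsto\|qf\|_a$, with $q$ a polynomial and
$a\in\bR$, define the topology of $\cS(G)$. We measure kernels by the possibly
infinite quantities
$$
\|\kappa\|_{a\to b}=\sup\big\{|(T_\kappa f,g)_{L^2}|:\ f,g\in\cS(G),\
\|f\|_a\leq1,\ \|g\|_{-b}\leq1\big\}.
$$
They are lower semi-continuous for convergence in $\cS'(G)$. The Dirac mass
$\delta_0$ belongs to $L^2_{-Q}$ by (2), and $\kappa=T_\kappa\delta_0$. Therefore
\begin{equation}
\label{eq_dirac}
\|\kappa\|_b\leq C\|\kappa\|_{-Q\to b}.
\end{equation}

\section{Quantization, symbols and amplitudes}
\label{sec_classes}

Here we restate the definitions of \cite{FR12} in terms of kernels, and we allow
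a second base point.

\subsection{The classes $S^m$ and $A^m$}

A symbol $\sigma(x,\pi)$, $x\in G$, $\pi\in\Gh$, is the group Fourier transform
of a kernel $\kappa_x\in\cS'(G)$ depending smoothly on $x$. Fields of operators
which agree for almost every $\pi$ are identified. The symbols
$\Delta^\alpha\sigma$, $X^\beta_x\sigma$, $\sigma^*$ and $\sigma_1\sigma_2$ have
the kernels $\tilde q_\alpha\kappa_x$, $X_x^\beta\kappa_x$, $\kappa_x^*$ and
$\kappa_{2,x}*\kappa_{1,x}$. The quantization is
$$
\Op(\sigma)f(x)=f*\kappa_x(x).
$$
This formula determines each $\kappa_x$, so $\Op$ is injective. By Plancherel's theorem,
$$
\operatorname*{ess\,sup}_{\pi\in\Gh}
\big\|\pi(I+\cR)^{b/\nu}\,\sigma(x,\pi)\,\pi(I+\cR)^{-a/\nu}\big\|_{op}
=\|\kappa_x\|_{a\to b}.
$$
We identify $\sigma$ with $\kappa$ from now on. The space $S^m$ below is then
the class $S^m_{\rho,\delta}$ of \cite{FR12}, with the same topology.

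\begin{definition}
An \emph{amplitude of order $m\in\bR$} is a smooth map $(x,y)\mapsto k_{x,y}$
from $G\times G$ to $\cS'(G)$ such that, for every $N\in\bN_0$,
$$
\|k\|_{m,N}:=\sup\big\|\tilde q_\alpha X_x^\beta X_y^\gamma k_{x,y}
\big\|_{a\to a-m+\rho[\alpha]-\delta[\beta]-\delta[\gamma]}<\infty .
$$
The supremum is over $x,y\in G$ and $|a|,[\alpha],[\beta],[\gamma]\leq N$. These
amplitudes form a Fr\'echet space $A^m$. Those independent of $y$ form the
\emph{symbol class} $S^m$, and $\Psi^m=\Op(S^m)$ carries the topology of $S^m$.
We put $A^{-\infty}=\bigcap_mA^m$ and $S^{-\infty}=\bigcap_mS^m$.
\end{definition}

The bounds on derivatives upgrade the smoothness in $(x,y)$. For each $K$, the
map $(x,y)\mapsto T_{k_{x,y}}$ is of class $C^K$ in the operator norm
$L^2_a\to L^2_{a-m'}$ once $m'$ is large. So the product rule in $(x,y)$ is
available. By \eqref{eq_dirac}, an element of $A^{-\infty}$ is a smooth function
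of $(x,y,z)$, and each $X_x^\beta X_y^\gamma k_{x,y}$ stays bounded in $\cS(G)$.

\subsection{First properties}

\begin{lemma}
\label{lem_first}
The following operations are continuous.
\begin{enumerate}
\item The derivatives $X_x^\beta$ and $X_y^\beta$ map $A^m$ to
$A^{m+\delta[\beta]}$. Multiplication by a polynomial of degree $d$ maps $A^m$ to
$A^{m-\rho d}$. The involution $k\mapsto k^*$ and the restriction to $y=x$
preserve the order.
\item The convolution $(k,k')\mapsto k'*k$ maps $A^m\times A^{m'}$ to $A^{m+m'}$.
With the notation of \eqref{eq_coproduct}, it satisfies
\begin{equation}
\label{eq_conv}
q\,(k'*k)=\lc(q'k')*(q''k).
\end{equation}
\item The map $(\kappa,f)\mapsto\Op(\kappa)f$ sends $S^m\times\cS(G)$ to $\cS(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the definition and from
$\|\kappa^*\|_{a\to b}=\|\kappa\|_{-b\to-a}$.

For $f\in\cS(G)$, \eqref{eq_coproduct} gives $q\,(f*k)=\sum'(q'f)*(q''k)$. This
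bounds every $\|q\,(f*k)\|_a$. Hence $T_{k_{x,y}}$ is continuous on $\cS(G)$,
with bounds given by semi-norms of $k$, uniformly in $(x,y)$. Now
$X^\alpha\Op(\kappa)f(x)$ is a combination of the functions
$X^\gamma(f*X_x^\beta\kappa_x)$ evaluated at $x$, which proves (3).

The operator $T_{k^*}$ also preserves $\cS(G)$. So $T_k$ extends by duality to
$\cS'(G)$, and the identity above persists for $f\in\cS'(G)$. Thus $k'*k:=T_kk'$
satisfies \eqref{eq_conv}. As $T_{k'*k}=T_kT_{k'}$, part (2) follows from
\eqref{eq_conv} and the product rule.
\end{proof}

\section{Reduction of amplitudes and composition}
\label{sec_proof}

We first split an amplitude into dyadic pieces. We then prove the estimate that
applies to each piece, and deduce (R1)--(R3).

\subsection{Dyadic decomposition}

For $i\in\bN_0$, let $P_i$ be the spectral projection of $\Lambda$ for
$[2^i,2^{i+1})$. For $r\geq1$, let $\Lambda_r=(r^\nu I+\cR)^{1/\nu}$, and define
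$\|\kappa\|_{a\to b,r}$ like $\|\kappa\|_{a\to b}$, with $\Lambda_r$ in place of
$\Lambda$. As functions of $\cR$,
\begin{equation}
\label{eq_Lr}
\max(\Lambda,r)\leq\Lambda_r\leq\Lambda+r .
\end{equation}
The next lemma is the only place where $\delta<1$ is used. Norms without an
index are operator norms on $L^2(G)$.

\begin{lemma}
\label{lem_dyadic}
Let $m\in\bR$. For a sequence of kernels $(\kappa^j)_{j\geq0}$, with
$T_j=T_{\kappa^j}$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\|\kappa^j\|_{a\to b}\leq C_{a,b}\,2^{j(m+b-a)}$ for all $a,b\in\bR$;
\item[(ii)] $\|\kappa^j\|_{a\to b,\,2^{j\delta}}\leq C_{a,b}\,2^{j(m+b-a)}$ for all $a,b\in\nu\bZ$;
\item[(iii)] the $T_j$ are bounded on $L^2(G)$, and
$\|P_iT_j\|+\|T_jP_i\|\leq C_N\,2^{jm-N|i-j|}$ for all $N$.
\end{enumerate}
We then call the sequence \emph{dyadic of order $m$}. In this case
\begin{equation}
\label{eq_sum}
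\sup_J\Big\|\sum_{j\leq J}\kappa^j\Big\|_{a\to a-m}\leq C_a\qquad(a\in\bR).
\end{equation}
Each constant obtained is at most a multiple of the sum of finitely many of
those assumed, locally uniformly in $a$ and $b$.
\end{lemma}

\begin{proof}
Let $r=2^{j\delta}\leq2^j$. By \eqref{eq_Lr}, we have
$\Lambda_r^c\leq C(\Lambda^c+2^{jc})$ for every real $c$. Assume (i). Applying
this inequality on both sides of $T_j$ gives four terms, each at most
$C2^{j(m+b-a)}$. This is (ii).

Assume (ii). Taking $a=0$ and using \eqref{eq_Lr}, we get
$$
\|P_iT_j\|\leq C\,2^{jm}\Big(\frac{2^i+2^{j\delta}}{2^j}\Big)^{-b}
\qquad(b\in\nu\bZ).
$$
For $i\geq j$ the fraction is at least $2^{i-j}$, and we choose $b$ large. For
$i<j$ it is at most $2\cdot2^{-(1-\delta)(j-i)}$, and we choose $-b$ large. The
bound for $T_jP_i$ is obtained in the same way with $b=0$. This is (iii).

Assume (iii). A geometric mean of the two bounds gives
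$\|P_iT_jP_l\|\leq C2^{jm-N|i-j|-N|l-j|}$ for every $N$. Hence
$$
\|P_i\Lambda^bT_j\Lambda^{-a}P_l\|\leq C\,2^{j(m+b-a)}\,2^{-|i-j|-|l-j|}.
$$
Summing over $i$ and $l$ gives (i). If $b=a-m$, the sum over $j$ is at most
$C2^{-|i-l|/2}$, and Schur's test gives \eqref{eq_sum}.
\end{proof}

Fix a real function $\chi\in C_c^\infty(\bR)$ equal to $1$ near $0$, and let
$\psi(s)=\chi(s)-\chi(2^\nu s)$. Let $\Phi_0$ be the kernel of $\chi(\cR)$, and
for $j\geq1$ let $\Phi_j$ be the kernel of $\psi(2^{-j\nu}\cR)$. These are
Schwartz functions by Proposition \ref{prop_quoted}(3), and $\Phi_j^*=\Phi_j$.

\begin{lemma}
\label{lem_LP}
Let $k\in A^m$ and $k^j=\Phi_j*k$. For every polynomial $q$ of degree $d$, the
sequence $(qX_x^\beta X_y^\gamma k^j_{x,y})_j$ is dyadic of order
$m-\rho d+\delta[\beta]+\delta[\gamma]$. Its constants are bounded by semi-norms
of $k$, uniformly in $(x,y)$.

Consequently, the partial sums $k^{(J)}=\sum_{j\leq J}k^j$ belong to
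$A^{-\infty}$ and converge to $k$ in $A^{m+1}$. Each semi-norm of $k^{(J)}$ in
$A^m$ is bounded by a semi-norm of $k$, uniformly in $J$.
\end{lemma}

\begin{proof}
We first show that $(q\Phi_j)_j$ is dyadic of order $-d$, by checking (iii).
Since $(q\Phi_j)^*=q^*\Phi_j$, it is enough to bound $P_iT_{q\Phi_j}$. Write
$g_{[j]}(z)=2^{jQ}g(2^j\cdot z)$, and let $\Phi$ be the kernel of $\psi(\cR)$.
By homogeneity, $q\Phi_j=2^{-jd}(q\Phi)_{[j]}$ for $j\geq1$. Let $L\in\nu\bN$ be
large. For $i\geq j\geq0$,
$$
\|P_iT_{q\Phi_j}\|\leq2^{-iL}\|\Lambda^L(q\Phi_j)\|_{L^1}\leq C\,2^{-jd}\,2^{-L(i-j)}.
$$
Now let $i<j$. As $\psi$ vanishes near $0$, Proposition \ref{prop_quoted}(3)
gives $\Phi=\cR^{L/\nu}g$ with $g\in\cS(G)$. Derivatives of $q$ of degree greater
than $d$ vanish. So \eqref{eq_leibniz} gives $q\Phi=\sum_\gamma X^\gamma g_\gamma$,
a finite sum with $[\gamma]\geq L-d$ and $g_\gamma\in\cS(G)$. Using
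$\|P_iX^\gamma\|\leq C2^{i[\gamma]}$, we get
$$
\|P_iT_{q\Phi_j}\|
\leq2^{-jd}\sum_\gamma2^{-j[\gamma]}\|P_iX^\gamma\|\,\|g_\gamma\|_{L^1}
\leq C\,2^{-jd}\,2^{-(L-d)(j-i)} .
$$
This proves (iii).

By \eqref{eq_conv}, $qX_x^\beta X_y^\gamma k^j$ is a combination of the kernels
$(q'\Phi_j)*(q''X_x^\beta X_y^\gamma k)$. The second factor is an amplitude of
order $\mu=m-\rho\deg q''+\delta[\beta]+\delta[\gamma]$. So the norm $a\to b$ of
the product is at most
$$
C\|q'\Phi_j\|_{a\to b+\mu}\leq C\,2^{j(\mu-\deg q'+b-a)} .
$$
As $\rho\leq1$, this gives (i) with the stated order.

It follows from (i) that $\|k^j\|_{m',N}\leq C2^{j(m-m')}$ for all $m'$ and $N$.
Thus $k^j\in A^{-\infty}$, and $\sum_jk^j$ converges in $A^{m+1}$. The sum is
$k$, because $\chi(2^{-J\nu}\cR)\to I$ strongly on every $L^2_a$. The uniform
bound in $A^m$ is \eqref{eq_sum}.
\end{proof}

\subsection{Restriction to the diagonal}

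The two statements of this subsection do not involve $\rho$ or $\delta$.

\begin{lemma}
\label{lem_mult}
Let $a,b\in\nu\bZ$, $\xi\in L^2_{|a|}$, $\eta\in L^2_{|b|}$, and
$$
\phi(z)=\int_G\xi(uz^{-1})\,\overline{\eta(u)}\,du .
$$
Then, for every $\kappa\in\cS(G)$,
$$
\|\phi\kappa\|_{a\to b}\leq C_{a,b}\,\|\xi\|_{|a|}\,\|\eta\|_{|b|}\,\|\kappa\|_{a\to b}.
$$
\end{lemma}

\begin{proof}
By density we may assume $\xi,\eta\in\cS(G)$. Write $\xi_u(x)=\xi(ux)$, so that
$X^\beta(\xi_u)=(X^\beta\xi)_u$. We claim that, for $f\in\cS(G)$,
\begin{equation}
\label{eq_peetre}
\int_G\|\xi_uf\|_a^2\,du\leq C\,\|\xi\|_{|a|}^2\,\|f\|_a^2 .
\end{equation}
For $a=0$ this is an equality with $C=1$, valid for all $\xi,f\in L^2(G)$. For
$a>0$, and for $a<0$ with $h=\Lambda^af$, the two rules \eqref{eq_leibniz} give
respectively
$$
\Lambda^a(\xi_uf)=\lc(X^\beta\xi)_u\,X^\gamma f,
\qquad
\xi_uf=\xi_u\Lambda^{|a|}h=\lc X^\gamma\big((X^\beta\xi)_u\,h\big),
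$$
with $[\beta]+[\gamma]\leq|a|$. In both cases, \eqref{eq_peetre} follows from the
case $a=0$ and Proposition \ref{prop_quoted}(1).

For $f,g\in\cS(G)$, we integrate first in $u$ to obtain
\begin{align*}
\int_G\big(T_\kappa(\xi_uf),\eta_ug\big)_{L^2}\,du
&=\iiint\xi(uxz^{-1})\overline{\eta(ux)}\,f(xz^{-1})\kappa(z)\overline{g(x)}\,du\,dz\,dx\\
&=(T_{\phi\kappa}f,g)_{L^2}.
\end{align*}
The integrand on the left is at most
$\|\kappa\|_{a\to b}\|\xi_uf\|_a\|\eta_ug\|_{-b}$ in modulus. The Cauchy--Schwarz
inequality and \eqref{eq_peetre} finish the proof.
\end{proof}

\begin{proposition}
\label{prop_diag}
For $a,b\in\nu\bZ$ there are $C$ and $N$ with the following property. Let
$k_w(z)$ be a smooth function on $G\times G$ such that each $X_w^\beta k_w$ stays
bounded in $\cS(G)$, and let $\kappa(z)=k_{z^{-1}}(z)$. Then, for every $r\geq1$,
$$
\|\kappa\|_{a\to b,r}\leq C\sup_{w\in G}\ \max_{[\alpha],[\beta]\leq N}
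r^{[\alpha]-[\beta]}\,\|\tilde q_\alpha X_w^\beta k_w\|_{a\to b,r}.
$$
\end{proposition}

\begin{proof}
Conjugation by a dilation shows that
$\|\kappa\|_{a\to b,r}=r^{b-a}\|r^{-Q}\kappa(r^{-1}\cdot\,)\|_{a\to b}$. So the
statement for $r$ is the statement for $r=1$ applied to
$r^{-Q}k_{r^{-1}\cdot w}(r^{-1}\cdot z)$. We assume $r=1$.

Let $c=\upsilon_n\max(|a|,|b|)$. Choose $L\in\nu\bN$ with $L\geq c+Q$, and let
$\cB$ be the kernel of $\Lambda^{-L}$. Then $\cB^*=\cB$, and $\cB\in L^2_c$ by
\eqref{eq_dirac}. By \eqref{eq_Ad}, applying $\Lambda^{|b|}$ to a right translate
of $\cB$ produces derivatives of $\cB$ of degree at most $c$, with polynomial
coefficients. Hence, for some $p_0\geq0$,
$$
\|\cB(\cdot\,w)\|_{|b|}\leq C(1+|w|)^{p_0}.
$$
Next let $\theta(w)=(1+|w|^2)^p$. The vector fields have polynomial
coefficients, so we can choose $p\in\bN$ such that
\begin{equation}
\label{eq_theta}
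|X^\gamma(1/\theta)(w)|\leq C(1+|w|)^{-p_0-n-1}\qquad\text{for }[\gamma]\leq2L .
\end{equation}

For fixed $z$, the function $F_z(w)=\theta(z)k_w(z)/\theta(w)$ satisfies
$F_z(z^{-1})=\kappa(z)$. Put
$$
h_w(z)=(\Lambda^{2L}F_z)(w)
=\lc X^\gamma(1/\theta)(w)\;\theta(z)X_w^\beta k_w(z),
\qquad[\beta]+[\gamma]\leq2L .
$$
By \eqref{eq_theta}, $F_z$ and $\Lambda^{2L}F_z$ are in $L^1\cap L^2$. Thus
$F_z=(\Lambda^{2L}F_z)*\cB*\cB$, and both sides are continuous. Evaluating at
$z^{-1}$, we find
$$
\kappa(z)=\int_G\phi_w(z)\,h_w(z)\,dw,
$$
where, since $\cB^*=\cB$,
$$
\phi_w(z)=\cB*\cB(w^{-1}z^{-1})=\int_G\cB(uz^{-1})\,\overline{\cB(uw)}\,du .
$$
We apply Lemma \ref{lem_mult} with $\xi=\cB$ and $\eta=\cB(\cdot\,w)$, and then
\eqref{eq_theta}:
$$
\|\kappa\|_{a\to b}\leq C\int_G(1+|w|)^{p_0}\|h_w\|_{a\to b}\,dw
\leq C\sup_{w\in G}\max_{[\beta]\leq2L}\|\theta\,X_w^\beta k_w\|_{a\to b}.
$$
As $\theta$ is a finite combination of the $\tilde q_\alpha$, the result follows.
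\end{proof}

\subsection{From amplitudes to symbols}

For $k\in A^{-\infty}$ and $t\in[0,1]$, we set
$$
(\Theta_tk)_x(z)=k_{x,\,x(t\cdot z)^{-1}}(z),\qquad\Theta=\Theta_1 .
$$
With this definition, $\Op(\Theta k)$ has the integral kernel $k_{x,y}(y^{-1}x)$.

\begin{proposition}
\label{prop_reduction}
The map $\Theta$ extends to a linear map on $\bigcup_mA^m$ which is continuous
from $A^m$ to $S^m$ for every $m$. For each $M\in\bN_0$, the remainder
$$
R_Mk=\Theta k-\sum_{[\alpha]\leq M}\tilde q_\alpha X_y^\alpha k\big|_{y=x}
$$
defines a continuous map from $A^m$ to $S^{m-(\rho-\delta)(M+1)}$.
\end{proposition}

\begin{proof}
We first prove that, for all $m$ and $N$, there are $C$ and $N'$ such that
\begin{equation}
\label{eq_apriori}
\|\Theta_tk\|_{m,N}\leq C\|k\|_{m,N'}\qquad(k\in A^{-\infty},\ 0\leq t\leq1).
\end{equation}
Multiplication by a polynomial commutes with $\Theta_t$. By \eqref{eq_Ad},
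$$
X_{\ell,x}\Theta_tk=\Theta_t\Big(X_{\ell,x}k
+\sum_{\upsilon_{\ell'}\geq\upsilon_\ell}
t^{\upsilon_{\ell'}-\upsilon_\ell}\,p_{\ell\ell'}\,X_{\ell',y}k\Big).
$$
The operation in brackets raises the order by at most $\delta\upsilon_\ell$, since
$\delta\upsilon_{\ell'}-\rho(\upsilon_{\ell'}-\upsilon_\ell)\leq\delta\upsilon_\ell$.
As $m$ is arbitrary, it therefore suffices to bound
$\|(\Theta_tk)_x\|_{a\to a-m}$ by a semi-norm of $k$ in $A^m$, uniformly in $x$
and $t$ and locally uniformly in $a$.

Let $k^j$ be as in Lemma \ref{lem_LP}. We apply Proposition \ref{prop_diag}, with
$r=2^{j\delta}$, to the family $w\mapsto k^j_{x,\,x(t\cdot w)}$. Its derivative
$X_w^\beta$ is $t^{[\beta]}X_y^\beta k^j$. By Lemma \ref{lem_LP} and condition
(ii) of Lemma \ref{lem_dyadic}, we have for $a,b\in\nu\bZ$
$$
r^{[\alpha]-[\beta]}\|\tilde q_\alpha X_y^\beta k^j_{x,y}\|_{a\to b,r}
\leq C\,2^{j(m+b-a)}\,2^{-j(\rho-\delta)[\alpha]}\leq C\,2^{j(m+b-a)}.
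$$
Hence $((\Theta_tk^j)_x)_j$ satisfies (ii), so it is dyadic of order $m$, with
constants bounded by semi-norms of $k$ in $A^m$. Since $k\in A^{-\infty}$, the
series $\sum_jk^j$ converges to $k$ in every $A^{m'}$, and thus uniformly in
$(x,y,z)$. The required bound now follows from \eqref{eq_sum} and lower
semi-continuity. This proves \eqref{eq_apriori}.

For $k\in A^{-\infty}$, Lemma \ref{lem_taylor} in the variable $y$, with
$w=z^{-1}$, gives
$$
R_Mk=\sum_{[\beta]>M}\int_0^1(1-t)^Mt^{[\beta]-M-1}\,
\Theta_t(\tilde p_\beta X_y^\beta k)\,dt,
\qquad\tilde p_\beta(z)=p_\beta(z^{-1}).
$$
The operation $\tilde p_\beta X_y^\beta$ lowers the order by
$(\rho-\delta)[\beta]\geq(\rho-\delta)(M+1)$. By \eqref{eq_apriori}, each
semi-norm of $R_Mk$ in $S^{m-(\rho-\delta)(M+1)}$ is therefore bounded by a
semi-norm of $k$ in $A^m$.

Finally let $k\in A^m$. By Lemma \ref{lem_LP} and \eqref{eq_apriori},
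$\Theta k^{(J)}$ converges in $S^{m+1}$, and we define $\Theta k$ as its limit.
This does not depend on $m$, and it agrees with the earlier definition on
$A^{-\infty}$. Moreover $R_Mk^{(J)}\to R_Mk$ in $S^{m+1}$. The estimates just
proved hold for $k^{(J)}$ uniformly in $J$, and they pass to the limit by lower
semi-continuity.
\end{proof}

\subsection{Composition}

We can now prove (R1) and (R2). By Lemma \ref{lem_first}(3), all the operators
act on $\cS(G)$, so their products are defined.

\begin{theorem}
\label{thm_main}
Let $0\leq\delta\leq\rho\leq1$ with $\delta<1$. If
$T_1\in\Psi^{m_1}_{\rho,\delta}$ and $T_2\in\Psi^{m_2}_{\rho,\delta}$, then
$T_1T_2\in\Psi^{m_1+m_2}_{\rho,\delta}$. If $T\in\Psi^m_{\rho,\delta}$, then its
formal adjoint $T^*$ is in $\Psi^m_{\rho,\delta}$. Both operations are continuous.
\end{theorem}

\begin{proof}
For $\kappa\in S^m$, $\kappa_1\in S^{m_1}$ and $\kappa_2\in S^{m_2}$, define
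$$
\kappa^{(*)}=\Theta(\kappa_y^*),\qquad
\tau=\big(\kappa_2^{(*)}\big)^*,\qquad
\kappa_1\#\kappa_2=\Theta(\tau_y*\kappa_{1,x}).
$$
By Lemma \ref{lem_first} and Proposition \ref{prop_reduction}, these are symbols
of orders $m$, $m_2$ and $m_1+m_2$, and they depend continuously on the data. It
remains to check that
\begin{equation}
\label{eq_ids}
\begin{gathered}
\Op(\kappa^{(*)})=\Op(\kappa)^*,\qquad\Theta(\tau_y)=\kappa_2,\\
\Op(\kappa_1\#\kappa_2)=\Op(\kappa_1)\Op(\kappa_2).
\end{gathered}
\end{equation}
We test the operator identities on pairs of Schwartz functions. Then each side
of each identity is continuous in the symbols, whatever their orders. By Lemma
\ref{lem_LP}, we may thus assume that the symbols are in $S^{-\infty}$.

In that case $\Op(\kappa)^*$ has the integral kernel
$\overline{\kappa_y(x^{-1}y)}=\kappa_y^*(y^{-1}x)$, which gives the first
identity. The definitions give $\tau_y(z)=\kappa_{2,yz}(z)$, which gives the
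second. So $\Op(\kappa_2)$ has the integral kernel $\tau_y(y^{-1}x)$, and that of
the product is
$$
\int_G\kappa_{1,x}(v^{-1}x)\,\tau_y(y^{-1}v)\,dv=(\tau_y*\kappa_{1,x})(y^{-1}x).
$$
This gives the third identity.
\end{proof}

The formulae in this proof also yield (R3).

\begin{corollary}
\label{cor_main}
Write $T=\Op(\sigma)$, $T_1=\Op(\sigma_1)$ and $T_2=\Op(\sigma_2)$ in Theorem
\ref{thm_main}. Let $\sigma_1\#\sigma_2$ and $\sigma^{(*)}$ be the unique symbols
of $T_1T_2$ and $T^*$. For every $M\in\bN_0$,
\begin{align*}
\sigma_1\#\sigma_2-\sum_{[\alpha]\leq M}\Delta^\alpha\sigma_1\,X_x^\alpha\sigma_2
&\in S^{m_1+m_2-(\rho-\delta)(M+1)}_{\rho,\delta},\\
\sigma^{(*)}-\sum_{[\alpha]\leq M}\Delta^\alpha X_x^\alpha\sigma^*
&\in S^{m-(\rho-\delta)(M+1)}_{\rho,\delta}.
\end{align*}
These remainders depend continuously on $(\sigma_1,\sigma_2)$ and on $\sigma$
respectively.
\end{corollary}

\begin{proof}
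The second statement is Proposition \ref{prop_reduction} for the amplitude
$\kappa_y^*$. For the first, the same proposition shows that, modulo
$S^{m_1+m_2-(\rho-\delta)(M+1)}$, the symbol $\kappa_1\#\kappa_2$ equals
$$
\sum_{[\alpha]\leq M}\tilde q_\alpha\big((X_x^\alpha\tau)*\kappa_1\big)
=\sum_{[\beta]\leq M}
\Big(X_x^\beta\sum_{[\gamma]\leq M-[\beta]}\tilde q_\gamma X_x^\gamma\tau\Big)
*(\tilde q_\beta\kappa_1).
$$
The equality comes from \eqref{eq_conv}, with the coefficients given by
\eqref{eq_twice}. Indeed, if $z_2$ and $z_1$ are the variables of the two
factors, then $\tilde q_\alpha(z_2z_1)=q_\alpha(vw)$ with $v=z_1^{-1}$ and
$w=z_2^{-1}$.

By \eqref{eq_ids} and Proposition \ref{prop_reduction}, the inner sum differs
from $\kappa_2$ by a symbol of order $m_2-(\rho-\delta)(M-[\beta]+1)$. By Lemma
\ref{lem_first}, replacing it with $\kappa_2$ causes an error of order
$$
m_2-(\rho-\delta)(M-[\beta]+1)+\delta[\beta]+m_1-\rho[\beta]
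=m_1+m_2-(\rho-\delta)(M+1).
$$
What remains is $\sum_{[\beta]\leq M}(X_x^\beta\kappa_2)*(\tilde q_\beta\kappa_1)$,
the kernel of $\sum_{[\beta]\leq M}\Delta^\beta\sigma_1\,X_x^\beta\sigma_2$. All
the maps used are continuous.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CGGP}
Christ, M., Geller, D., G{\l}owacki, P. and Polin, L.,
Pseudodifferential operators on groups with dilations,
{\em Duke Math. J.} \textbf{68} (1992), 31--65.

\bibitem{Eymard}
Eymard, P.,
L'alg\`ebre de Fourier d'un groupe localement compact,
{\em Bull. Soc. Math. France} \textbf{92} (1964), 181--236.

\bibitem{FRR}
Federico, S., Rottensteiner, D. and Ruzhansky, M.,
Weyl calculus on graded groups,
{\em Doc. Math.} (2026), doi:10.4171/DM/1074; arXiv:2306.04275.

\bibitem{FFF}
Fermanian-Kammerer, C., Fischer, V. and Flynn, S.,
Quantization on filtered manifolds, arXiv:2412.17448.

\bibitem{Fischer}
Fischer, V.,
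Intrinsic pseudo-differential calculi on any compact Lie group,
{\em J. Funct. Anal.} \textbf{268} (2015), 3404--3477.

\bibitem{FR12}
Fischer, V. and Ruzhansky, M.,
A pseudo-differential calculus on graded nilpotent Lie groups,
arXiv:1209.2621.

\bibitem{FR16}
Fischer, V. and Ruzhansky, M.,
{\em Quantization on nilpotent Lie groups},
Progress in Mathematics \textbf{314}, Birkh\"auser, 2016.

\bibitem{FR17}
Fischer, V. and Ruzhansky, M.,
Sobolev spaces on graded Lie groups,
{\em Ann. Inst. Fourier} \textbf{67} (2017), 1671--1723.

\bibitem{FS}
Folland, G. B. and Stein, E. M.,
{\em Hardy spaces on homogeneous groups},
Mathematical Notes \textbf{28}, Princeton University Press, 1982.

\bibitem{HN}
Helffer, B. and Nourrigat, J.,
Caract\'erisation des op\'erateurs hypoelliptiques homog\`enes invariants \`a
gauche sur un groupe de Lie nilpotent gradu\'e,
{\em Comm. Partial Differential Equations} \textbf{4} (1979), 899--958.

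\bibitem{Herz}
Herz, C.,
The theory of $p$-spaces with an application to convolution operators,
{\em Trans. Amer. Math. Soc.} \textbf{154} (1971), 69--82.

\bibitem{Hulanicki}
Hulanicki, A.,
A functional calculus for Rockland operators on nilpotent Lie groups,
{\em Studia Math.} \textbf{78} (1984), 253--266.

\bibitem{Kumanogo}
Kumano-go, H.,
{\em Pseudo-differential operators}, MIT Press, 1981.

\bibitem{RT}
Ruzhansky, M. and Turunen, V.,
{\em Pseudo-differential operators and symmetries}, Birkh\"auser, 2010.

\bibitem{Stein}
Stein, E. M.,
{\em Harmonic analysis: real-variable methods, orthogonality, and oscillatory
integrals}, Princeton University Press, 1993.

\bibitem{Taylor}
Taylor, M. E.,
{\em Noncommutative microlocal analysis. I},
Mem. Amer. Math. Soc. \textbf{52} (1984).

\end{thebibliography}
\end{document}
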